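\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}
\title[Cobordisms of maps]{Cobordisms of maps without prescribed singularities: a proof by transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando identified the cobordism groups of maps whose Thom--Boardman symbols are bounded by a given symbol with certain stable homotopy groups. We prove his theorem, in all codimensions and with or without orientations, by a direct geometric construction. No homotopy principle, stratification by singularity type or group completion is used. The main step removes one factor $\R$ from the source and the target of a map by means of an explicit surgery, a partition of unity and a vector field.
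\end{abstract}
\maketitle

\section{Introduction}

Fix positive integers $n$ and $p$, a connected $p$-manifold $P$ without boundary, and Thom--Boardman symbols $I\le J$ of length $k$, the order being lexicographic. A smooth map is \emph{$\Omega^I$-regular} if its symbol is at most $I$ at every point. Two $\Omega^I$-regular maps $f_0:N_0\to P$ and $f_1:N_1\to P$ of closed $n$-manifolds are \emph{$\Omega^J$-cobordant} if a compact cobordism from $N_0$ to $N_1$ carries an $\Omega^J$-regular map to $P\times[0,1]$ which equals $f_i\times\id$ on a collar of $N_i$. Disjoint union makes the set of classes a monoid $\mathfrak{Cob}^{I,J}_{n,P}$. In the \emph{oriented case}, $P$, the sources and the cobordisms are oriented. We treat both cases together.

Take $\ell\gg n,p$. Let $\mathrm{Gr}_m$ be the Grassmannian of $m$-planes in $\R^{m+\ell}$, the planes being oriented in the oriented case. Let $\gamma$ be its canonical bundle and $\widehat\gamma$ the orthogonal complement of $\gamma$. For $j\ge0$ let $\boldsymbol\Omega^I_{n+j}$ be the bundle over $\mathrm{Gr}_{n+j}\times P$ whose fiber at $(a,y)$ consists of the $k$-jets of $\Omega^I$-regular germs $(a,0)\to(T_yP\oplus\R^j,0)$. Let $\mathbf T^I_{n+j}$ be the Thom space of the pullback of $\widehat\gamma$ to $\boldsymbol\Omega^I_{n+j}$. Multiplying planes by $\R$ and germs by $\id_\R$ induces
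\[
\mathbf b_*:\pi_{n+\ell}(\mathbf T^I_n)\longrightarrow\pi_{n+\ell}(\mathbf T^J_{n+1}).
\]
Given an $\Omega^I$-regular map $f:N\to P$, embed $N$ in $\R^{n+\ell}$. The Gauss map and the jets of $f$ in exponential coordinates give a map $N\to\boldsymbol\Omega^I_n$ under which $\widehat\gamma$ pulls back to the normal bundle. The Pontrjagin--Thom construction followed by $\mathbf b_*$ gives an element $\omega(f)$.

\begin{theorem}\label{main}
If $n\ge p$, assume that $I\ge(n-p+1,0,\dots,0)$. Then, in the unoriented and in the oriented case, $\omega$ induces an isomorphism
\[
\mathfrak{Cob}^{I,J}_{n,P}\longrightarrow\operatorname{Im}\mathbf b_*.
\]
\end{theorem}

This is the main theorem of Ando \cite[Theorem 1.1]{A1}, where it is stated for $p>1$. One of our lemmas also gives the following statement, which is proved in \cite[Theorem 1.2]{A1} for $n<p$ and for equidimensional fold maps.

\begin{theorem}\label{onto}
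If $I=J$, then $\mathbf b_*$ is surjective.
\end{theorem}

The plan is as follows. A homotopy class is represented by a family of germs. If the parameters of the family are added to the source and to the target, the family becomes a single $\Omega^I$-regular map $N\times\R^j\to P\times\R^j$, defined near $N\times0$. We remove the factors $\R$ one at a time. After a surgery we find a hypersurface in the source which is locally the inverse image of a hypersurface in the target. Restriction to such a hypersurface preserves the local algebras, whatever they are. It remains to project the target along a vector field transverse to these hypersurfaces. This is obstructed at finitely many points, and the same surgery removes them.

The proofs of Ando \cite{A1,A3} and of Sadykov \cite{S1} depend on the relative homotopy principle for compact sources. For $n<p$ that principle comes from du Plessis \cite{dP}. For $n\ge p\ge2$ it is the subject of \cite{A2} and rests on Eliashberg's theory of folds \cite{E}. For stable singularities and $n<p$, Sz\H ucs \cite{Sz} removes factors $\R$ from his framed $\tau$-maps by a stratified compression theorem. Our Proposition \ref{desusp} is an analogue of his statement. The closest work in arbitrary codimension is Sadykov's bordism principle \cite{S2}, a stronger result about cohomology theories. Its proof uses Gromov's homotopy principle for open manifolds, Segal's $\Gamma$-spaces and the methods of \cite{GMTW}.

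Several of our ingredients are known. The idea of making holes in fibers by Morse singularities appears in \cite{S2}, and destabilization arguments related to Lemma \ref{stab} appear in \cite{S1,S2}. Regular levels are chosen locally and patched by a partition of unity in \cite{GMTW}. Our surgery spins a Morse function, as in the construction of round fold maps \cite{K}. The vector field is that of the global compression theorem of Rourke and Sanderson \cite{RS}. To our knowledge, the new part is Steps 3 and 4 of Section \ref{sec:desusp}, with the choice of holes that makes them work. These steps replace both the homotopy principle and the group completion.

Section 2 contains two geometric lemmas. In Section 3 we describe $\omega$ by families of germs. The main construction occupies Section 4, and Theorem \ref{main} is deduced in Section 5.

\section{Preliminaries}

Manifolds and maps are smooth, and manifolds may be empty. The symbol $\R^j$ also denotes a trivial bundle. A \emph{critical point} is a point where the differential is not onto. In the oriented case, ``bounds'' means ``bounds a compact oriented manifold''. We use freely Sard's theorem, transversality, Morse functions and tubular neighborhoods \cite{H}, and Ehresmann's theorem that a proper submersion is locally trivial.

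Put $d=n-p$, and let $\Omega$ be either $\Omega^I$ or $\Omega^J$. The term \emph{$\Omega$-regular} will be applied only to maps for which $\dim(\text{source})-\dim(\text{target})=d$. We need three properties.
\begin{enumerate}
\item[(R1)] $\Omega$-regularity is an open condition on $k$-jets, independent of coordinates.
\item[(R2)] A map $(x,z)\mapsto(g_z(x),z)$ is $\Omega$-regular at $(x_0,z_0)$ if and only if $g_{z_0}$ is $\Omega$-regular at $x_0$.
\item[(R3)] If $d\ge0$, then submersions and folds $(x,z)\mapsto(\pm x_1^2\pm\dots\pm x_{d+1}^2,z)$ are $\Omega$-regular.
\end{enumerate}
The first two hold because the symbol is upper semicontinuous and depends only on the local algebra of the jet \cite{B,M}. The third is the hypothesis on $I$, since a submersion has symbol $(d,\dots)$ and a fold has symbol $(d+1,0,\dots,0)$. By (R2), if $g_0$ is $\Omega$-regular, then
\begin{equation}\label{shrink}
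(x,z)\longmapsto(g_{\lambda z}(x),z),\qquad0\le\lambda\le1,
\end{equation}
is a homotopy of $\Omega$-regular germs along $\{z=0\}$ starting at $g_0\times\id$.

\begin{definition}
A \emph{$j$-thickened map} from $W$ to $B$ is the germ along $W\times0$ of an $\Omega$-regular map $F:W\times\R^j\to B$. Its \emph{core} is $f=F|W\times0$. The coordinate of $\R^j$ is denoted by $u$.
\end{definition}

A \emph{perturbation} is a sufficiently $C^\infty$-small change with compact support. A perturbation of $f$ extends to one of $F$, and by (R1) it is realized by a homotopy of thickened maps.

\begin{lemma}\label{finite}
Let $f:W\to B$ be a map and let $C\subset W$ be compact. After a perturbation, each fiber of $f$ contains only finitely many critical points lying in $C$.
\end{lemma}

\begin{proof}
By adding a collar we may assume $\partial W=\emptyset$. Put $\dim B=m$ and $\dim W=m+\nu$. The critical $1$-jets form a finite union of submanifolds of codimension at least $\nu+1$. So the $(m+1)$-tuples of critical $1$-jets with distinct sources and a common target form a finite union of submanifolds of codimension at least
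\[
(m+1)(\nu+1)+m^2=(m+1)\dim W+1.
\]
By the multijet transversality theorem \cite[II, Theorem 4.13]{GG}, the maps whose multijet extension is transverse to these submanifolds are dense. Such a map has at most $m$ critical points in a fiber. Take one close to $f$, and cut off the change outside a neighborhood of $C$.
\end{proof}

\begin{lemma}\label{surgery}
Let $f:W\to B$ be the core of a $j$-thickened map $F$, with $\dim B\ge2$. Let $g$ be either $f$ or a map $(f,t):W\to B\times\R$. Let $D$ be the closed unit ball of a chart in the target of $g$, the chart being a product chart in the second case. Suppose that $\Int W$ contains a codimension zero submanifold $M\times D$ on which $g$ is the projection, and that $M=\partial V$ with $V$ compact. Assume $d\ge0$ or $V=\emptyset$.

Then we can replace $M\times D$ by $V\times\partial D$, and extend $F$ and $g$ over the new piece, so that $F$ is still a thickened map and
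\[
g(v,\theta)=\mu(v)\theta\qquad\text{for a function }\mu:V\to(\tfrac12,1].
\]
In particular, the image of the new piece misses $\frac12D$. If $W$ is oriented and $M$ is the oriented boundary of $V$, the orientation extends as well.
\end{lemma}

\begin{proof}
We may assume $V\ne\emptyset$. Take a Morse function $\mu$ having $\partial V$ as the regular level $\mu^{-1}(1)$. With $\mu$ as collar coordinate, a collar of $V\times\partial D$ is identified with a collar of $M\times D$, compatibly with $g$. This defines the new manifold, its orientation and $g$, hence also $f$. On the new piece put $F=(1+|u|^2)f$ in the chart of $B$.

If $g=f$, then in polar coordinates $F=((1+|u|^2)\mu(v),\theta)$. If $g=(f,t)$, let $z$ be the last coordinate of $\theta$. Where $z\ne0$, the map $f$ is a submersion. Near $z=0$ write $\theta=(\sqrt{1-z^2}\,\theta',z)$. Then in polar coordinates
\[
F=\bigl((1+|u|^2)\sqrt{1-z^2}\,\mu(v),\ \theta'\bigr).
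\]
In both cases the first component is a Morse function of the variables other than the angle. So $F$ has only folds, and (R3) applies. On the collar $f$ is a submersion, and therefore so is every extension of it, near $u=0$. There we interpolate linearly between the old and the new $F$.
\end{proof}

\section{The map $\omega$}

By a \emph{stable isomorphism} $E\to E'$ of vector bundles we mean an isomorphism $E\oplus\R^m\to E'\oplus\R^m$, where $m$ may be increased by adding identity maps. A map germ along the zero section of a vector bundle is \emph{fiberwise regular} if its restriction to each fiber is $\Omega$-regular.

\begin{definition}
A \emph{formal map of level $j$} on a closed $n$-manifold $N$ consists of a bundle $E\to N$ of rank $n+j$, a fiberwise regular germ $\Psi:E\to P\times\R^j$, and a stable isomorphism $TN\oplus\R^j\to E$. A \emph{cobordism} of formal maps is a compact cobordism $V$ with such a pair $(E,\Psi)$ and a stable isomorphism $TV\oplus\R^j\to\R\oplus E$. On the collars $[0,\varepsilon]\times N_0$ and $[1-\varepsilon,1]\times N_1$ these data are pulled back from $N_0$ and $N_1$, and the collar direction corresponds to the first summand $\R$. In the oriented case, $E$ is oriented and the stable isomorphisms preserve orientations.
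\end{definition}

Denote the set of cobordism classes by $\FF_j$, or by $\FF^I_j$ and $\FF^J_j$ when the symbol matters. Passing from $(E,\Psi)$ to $(E\oplus\R,\Psi\times\id)$, with the same stable isomorphism, defines $S:\FF_j\to\FF_{j+1}$. It commutes with the forgetful map $\iota:\FF^I_j\to\FF^J_j$.

Let $F:Z\to P\times\R^j$ be $\Omega$-regular, and let $N\subset Z$ be a closed $n$-manifold with framed normal bundle. Taking $E=TZ|_N=TN\oplus\R^j$ and $\Psi=F\circ\exp$, we obtain a class $\langle F,N\rangle\in\FF_j$. For a $j$-thickened map $F$ from $N$ to $P\times\R^j$ we write simply $\langle F\rangle$. The class is unchanged by a homotopy of the metric, of the framing, or of the $\Omega$-regular germ of $F$ along $N$.

It is also unchanged by a framed cobordism $V\subset[0,1]\times Z$, since then $TV\oplus\R^j=\R\oplus TZ$ along $V$. We need one case. Let $F$ be a $j$-thickened map from $W$ to $P\times\R^{j+1}$, and let $A\subset W$ be a compact submanifold of codimension zero with boundary $N_0\sqcup N_1$. Frame $N_i$ in $W\times\R^j$ by $\R^j$ followed by a normal in $W$, which points into $A$ along $N_0$ and out of $A$ along $N_1$. The graph of a function $A\to[0,1]$ with regular levels $N_0$ at $0$ and $N_1$ at $1$ is a framed cobordism. Hence
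\begin{equation}\label{slide}
\langle F,N_0\rangle=\langle F,N_1\rangle.
\end{equation}

\begin{lemma}\label{PT}
There are additive bijections $\FF^I_j\cong\pi_{n+\ell}(\mathbf T^I_{n+j})$, and likewise for $J$, under which $\mathbf b_*=\iota S$ and $\omega(f)=\iota S\langle f\rangle$. The map $\omega$ is a well-defined homomorphism on $\mathfrak{Cob}^{I,J}_{n,P}$.
\end{lemma}

\begin{proof}
The Pontrjagin--Thom theorem \cite[Chapter II]{St} identifies $\pi_{n+\ell}(\mathbf T^I_{n+j})$ with the cobordism group of closed $n$-manifolds $N\subset\R^{n+\ell}$ with a map $c:N\to\boldsymbol\Omega^I_{n+j}$ and an isomorphism of the normal bundle $\nu_N$ with $c^*\widehat\gamma$. As $\ell$ is large, $c$ amounts up to homotopy to the bundle $E=c^*\gamma$ and the fiberwise $k$-jet of a germ $\Psi$. The higher terms of $\Psi$, and its $\R^j$-component on the zero section, are removed by a linear homotopy in exponential coordinates. Since
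\[
TN\oplus\R^j\oplus\nu_N=\R^{n+j+\ell}=E\oplus c^*\widehat\gamma,
\]
the isomorphism $\nu_N\cong c^*\widehat\gamma$ amounts up to homotopy to a stable isomorphism $TN\oplus\R^j\to E$. The same holds for cobordisms, relative to their boundaries. This gives the bijections, and the two formulas restate the definitions of $\mathbf b_*$ and $\omega$. Finally, \eqref{slide} with $j=0$, applied to an $\Omega^J$-cobordism, gives $\iota S\langle f_0\rangle=\iota S\langle f_1\rangle$.
\end{proof}

\begin{lemma}\label{stab}
The map $S:\FF_j\to\FF_{j+1}$ is surjective for $j\ge0$ and injective for $j\ge1$.
\end{lemma}

\begin{proof}
Consider data $(E,\Psi)$ of level $j+1$ over a compact manifold of dimension at most $n+j$. Let $\psi$ be the last real component of $\Psi$. After a translation, $\psi$ vanishes on the zero section. Its fiber derivative there is a section of $E^*$, which has rank $n+j+1$. So a perturbation makes this section nowhere zero, and we can split $E=E'\oplus\R$ so that it is the second projection.

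The germ $\kappa(v,z)=(v,\psi(v,z))$ is tangent to the identity in each fiber. Hence it is linearly homotopic to the identity through fiberwise diffeomorphism germs. The germ $\Psi\kappa^{-1}$ has the form $(\Psi_z(v),z)$. By (R2) and \eqref{shrink}, $\Psi$ is homotopic through fiberwise regular germs to $\Psi_0\times\id$. Nothing needs to be changed on collars where the data already have this form. Apply this to formal maps, and for $j\ge1$ also to cobordisms.
\end{proof}

Theorem \ref{onto} is the case $j=0$ of Lemma \ref{stab}. The next lemma turns a family of germs into a single map.

\begin{lemma}\label{unfold}
Let $V$ be a manifold without boundary and let $\Psi:TV\oplus\R^j\to B$ be a fiberwise regular germ. Suppose that $\Psi=F\circ\exp$ outside a compact set $C\subset V$, where $F$ is a $j$-thickened map on $V\setminus C$. Then for some $m$ there is a $(j+m)$-thickened map $G$ from $V$ to $B\times\R^m$ which equals $F\times\id$ outside a compact set. If $V=C$, then $G\circ\exp$ is homotopic to $\Psi\times\id$ through fiberwise regular germs.
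\end{lemma}

\begin{proof}
Use $\exp$ to regard $\Psi$ as a smooth family of $\Omega$-regular germs $\psi_x:(V\times\R^j,(x,0))\to B$. Choose an embedding $e:V\to\R^m$, a retraction $\varrho$ of a tubular neighborhood to $V$, and a compactly supported function $\chi$ on $V$ which is $1$ near $C$. Put
\[
G(y,u,z)=\bigl(\psi_{\varrho(e(y)+z)}(y,u),\ z+\chi(y)e(y)\bigr).
\]
Near $C$, take $z+e(y)$ as a coordinate in place of $z$. Then (R2) shows that $G$ is $\Omega$-regular at $(x,0,0)$, because $\psi_x$ is. Outside $C$ the first component is $F(y,u)$, and (R2) applies with the coordinate $z+\chi(y)e(y)$. Outside the support of $\chi$ we have $G=F\times\id$.

If $V=C$, the homotopy is given at $x\in V$ by the germ
\[
(y,u,z)\longmapsto\bigl(\psi_{\varrho(e(x)+\lambda\zeta)}(y,u),\ \zeta+\lambda e(x)\bigr),\qquad\zeta=z+\lambda(e(y)-e(x)).
\]
It is $\psi_x\times\id$ for $\lambda=0$ and $G$ for $\lambda=1$. It is $\Omega$-regular by (R2), with $\zeta$ as a coordinate.
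\end{proof}

\section{Removing a factor $\R$}\label{sec:desusp}

For a proper map, \emph{at infinity} means over the complement of a compact subset of the target.

\begin{proposition}\label{desusp}
Let $N$ and $Q$ be manifolds without boundary, with $\dim Q\ge1$. Let $F$ be a $(j+1)$-thickened map from $N$ to $Q\times\R$ with proper core. Suppose that at infinity $F=F_0\times\id_\R$, where $F_0$ is a $j$-thickened map to $Q$. Then there are a manifold $N'$ without boundary and a $j$-thickened map $G$ from $N'$ to $Q$ with proper core, such that $(N',G)$ coincides with $(N,F_0)$ at infinity.

If $N$ is closed and $Q=P\times\R^j$, then $N'$ is closed and $S\langle G\rangle=\langle F\rangle$. If $N$ and $Q$ are oriented, all of this holds with orientations.
\end{proposition}

\begin{proof}
\emph{Step 1: a cylinder.}
Write $(q,s)$ for the points of $B=Q\times\R$ and $(u,t)$ for those of $\R^j\times\R$. For small $\varepsilon>0$, regard $F$ as a $j$-thickened map from $W=N\times[-\varepsilon,\varepsilon]$ to $B$. Its core $f$ is proper, and $s\circ f=t$ at infinity. Choose a compactly supported function $\beta\ge0$ on $Q$, regarded also as a function on $B$, such that
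\begin{equation}\label{beta}
|s\circ f-t|<\beta\circ f+\varepsilon/2\qquad\text{on }\partial W.
\end{equation}
Put $R=\max\beta+2\varepsilon$ and $K=\operatorname{supp}\beta\times[-R,R]$. Then $K$ is compact and $f(\partial W)\subset Q\times[-R,R]$.

We shall modify $(W,F)$, keeping the notation, by finitely many perturbations and by surgeries in $\Int W$. These change nothing at infinity, preserve \eqref{beta}, and alter $F$ near $\partial W$ only by a homotopy of $\Omega$-regular germs.

\medskip
\emph{Step 2: holes.}
Put $X=B\times(-\varepsilon,\varepsilon)$ and consider the proper map $g=(f,t):\Int W\to X$. By Lemma \ref{finite}, we may assume that each fiber $f^{-1}(b)$ with $b\in K$ contains finitely many critical points. Sard's theorem, applied to $t$ on the rest of the fiber, shows that $(b,a)$ is a regular value of $g$ for almost every $a$.

Regular values form an open set and $K$ is compact. So there are charts $x_1,\dots,x_r$ of $B$, distinct levels $a_1<\dots<a_r$ and a small $\delta>0$ with the following properties. The open balls $U_i=\{|x_i|<\frac12\}$ cover $K$, and the closed balls
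\[
D_i=\{|x_i|^2+(t-a_i)^2/\delta^2\le1\}\subset X
\]
are disjoint and consist of regular values of $g$. Thus $g^{-1}(D_i)=M_i\times D_i$ with $M_i$ closed.

Choose $R'$ so large that $X^+=\{s\ge R'\}\subset X$ misses the image of $g$ and all the $D_i$. Join $\partial D_i$ to $X^+$ by a path $\alpha_i$ transverse to $g$, which leaves $D_i$ radially and afterwards avoids $D_1,\dots,D_r$. The pullback $V_i$ of $g$ along $\alpha_i$ is a compact manifold with boundary $M_i$. It has dimension $d-j$, so it is empty if $d<0$. Apply Lemma \ref{surgery} to each $M_i\times D_i$, using $V_i$.

Now $g$ misses the balls $\frac12D_i$, which we call the \emph{holes}. In particular,
\begin{equation}\label{gap}
t(w)=a_i\quad\Longrightarrow\quad f(w)\notin U_i.
\end{equation}
Prolong $\alpha_i$ radially to the center of $D_i$. The pullback of $g$ along the prolonged path is the double of $V_i$, which bounds. In the oriented case we orient the new piece so that the two copies of $V_i$ have opposite orientations; this agrees with the orientation of the rest of $W$. We claim:
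\begin{enumerate}
\item[$(*)$] If a path in $X$ is transverse to $g$ and has both ends in holes, then the pullback of $g$ along it bounds.
\end{enumerate}
Indeed, continue the path at each end, first inside the hole and then along the prolonged $\alpha_i$. This adds two doubles to the pullback. The resulting path has its ends in $X^+$, so by changing only $s$ we can deform it into $X^+$ relative to its ends. The pullback along a transverse deformation is a null-cobordism, and $(*)$ follows. Both \eqref{gap} and this proof of $(*)$ remain valid after a perturbation of $f$.

\medskip
\emph{Step 3: the hypersurface $N'$.}
Choose functions $\rho_i\ge0$ with compact support in $U_i$, whose sum is at most $1$ everywhere and equals $1$ near $K$. Define functions on $B$ by
\[
\phi_i=s-\beta+2\beta(\rho_1+\dots+\rho_i),\qquad0\le i\le r.
\]
Then
\begin{equation}\label{nested}
s-\beta=\phi_0\le\phi_1\le\dots\le\phi_r\le s+\beta,
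\end{equation}
and $\phi_r=s+\beta$ near $Q\times[-R,R]$. Choose a common regular value $c$ of the $\phi_i$ with $|c|<\varepsilon/2$. The hypersurfaces $H_i=\phi_i^{-1}(c)$ lie in $Q\times[-R,R]$. Let $H$ be their union.

If $b\in H_i\cap H_{i'}$ with $i<i'$, then the nonnegative function $\phi_{i'}-\phi_i$ vanishes at $b$, and so does its differential. Therefore the covectors $d\phi_i$ along the $H_i$ fit together to form a single continuous, nowhere zero covector field $\eta$ along $H$. We have $\eta(\partial_s)=1$ on $H\setminus K$ and on $H_0\cup H_r$.

Perturb $s$ to a function $\sigma$ on $B$ such that $\partial_s\sigma>0$ and the critical points in $K$ of each $\sigma|H_i$ are nondegenerate. Call $b\in H$ \emph{bad} if $\eta_b$ is a negative multiple of $d\sigma_b$. At such a point $\eta(\partial_s)<0$. So the bad points lie in $K\setminus(H_0\cup H_r)$. Each is a critical point of some $\sigma|H_i$, so they are finite in number. Perturb $f$ so that it is transverse to every $H_i$ and to every bad point. At infinity this is already so.

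Put $a_0=-\varepsilon$ and $a_{r+1}=\varepsilon$. Define a function germ $\Phi$ along $W\times0\subset W\times\R^j$ by
\[
\Phi(w,u)=\phi_i(F(w,u))\qquad\text{if }a_i\le t(w)\le a_{i+1}.
\]
If $t(w)=a_i$ with $1\le i\le r$, then $\phi_{i-1}=\phi_i$ near $f(w)$ by \eqref{gap}. So $\Phi$ is well defined and smooth. It has the following properties, of which the third follows from \eqref{beta}.
\begin{enumerate}
\item[(i)] Near each point of $W$ we have $\Phi=\phi_i\circ F$ for some $i$.
\item[(ii)] $c$ is a regular value of $\Phi|W$.
\item[(iii)] $\Phi<c$ on $N\times\{-\varepsilon\}$, and $\Phi>c$ on $N\times\{\varepsilon\}$.
\item[(iv)] $\Phi=t$ at infinity.
\end{enumerate}
Hence $N'=\{w\in W:\Phi(w,0)=c\}$ is a hypersurface without boundary. It equals $N\times\{c\}$ at infinity, and $f(N')\subset H$. In the oriented case it is oriented by $W$ and $d\Phi$.

\medskip
\emph{Step 4: avoiding the bad points.}
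Suppose that $w\in N'$ and that $b=f(w)$ is bad. Let $a_i\le t(w)\le a_{i+1}$, so that $\phi_i(b)=c$. Since $b\notin H_0\cup H_r$, \eqref{nested} gives $\phi_0(b)<\phi_i(b)<\phi_r(b)$. So there are indices $h\le i<h'$ with $b\in U_h\cap U_{h'}$. Take the largest such $h$ and the smallest such $h'$. The segment $\{b\}\times[a_h,a_{h'}]$ has its ends in holes, and it is transverse to $g$ because $b$ is a regular value of $f$. Its inverse image $L$ is a closed manifold of dimension $d-j$ containing $w$. In particular $d\ge0$, and $L$ bounds by $(*)$.

Let $D\subset U_h\cap U_{h'}$ be a small coordinate ball centered at $b$. By Ehresmann's theorem,
\[
g^{-1}(D\times[a_h,a_{h'}])=L\times D,
\]
with $f$ as the projection. For $h<l<h'$ we have $b\notin U_l$, so we may assume that $\rho_l$ vanishes near $D$. Then $\Phi=\phi_h\circ F$ near the whole of $L\times D$. Since $b\in H_h$, we may also assume that all spheres in $D$ centered at $b$ are transverse to $H_h$.

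Only finitely many triples $(b,h,h')$ occur. If the balls are small, then each contains just one bad point and the pieces $L\times D$ are disjoint. Apply Lemma \ref{surgery} to each piece, this time for the map $f$, and put $\Phi=\phi_h\circ F$ on the new piece. There the image of $df$ contains the tangent spaces of the spheres centered at $b$. So $f$ is transverse to $H_h$, and (i)--(iv) still hold. Define $N'$ as before. Now the closed set $f(N')\subset H$ contains no bad point.

\medskip
\emph{Step 5: the projection.}
At each point of $f(N')$ there is a vector on which $d\sigma$ and $\eta$ are both positive, and outside $K$ we can take $\partial_s$. These conditions are open and convex. A partition of unity therefore gives a vector field $\xi$ on $B$, equal to $\partial_s$ outside a compact set, such that
\begin{equation}\label{xi}
d\sigma(\xi)>0\ \text{ on }B,\qquad\eta(\xi)>0\ \text{ on }f(N').
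\end{equation}
The field $\xi$ is complete, $d\sigma(\xi)$ has a positive lower bound, and $\sigma-s$ is bounded. So the backward trajectory of any $b\in B$ eventually runs down a line $\{\Pi(b)\}\times\R$. This defines a submersion $\Pi:B\to Q$ whose kernel is spanned by $\xi$. We have $\Pi(q,s)=q$ for $q$ outside a compact set.

By (ii), the functions $u$ and $z=\Phi-c$, together with a retraction to $N'$, identify a neighborhood of $N'$ in $W\times\R^j$ with a neighborhood of $N'\times0$ in $N'\times\R^j\times\R$. At infinity we take the obvious retraction. In these coordinates
\begin{equation}\label{final}
(\Pi\circ F,\ \Phi-c)=(G_z(x,u),\ z)
\end{equation}
for a family of maps $G_z$. By (i), the left side is locally $(\Pi,\phi_i-c)\circ F$. By \eqref{xi}, $(\Pi,\phi_i-c)$ is a local diffeomorphism at the points of $f(N')\cap H_i$. So \eqref{final} is $\Omega$-regular along $N'$, and by (R2), $G=G_0$ is a $j$-thickened map from $N'$ to $Q$. Its core is proper, and it coincides with $F_0$ at infinity.

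\medskip
\emph{Step 6: the class of $G$.}
Let $N$ be closed and $Q=P\times\R^j$. Then $W$ and $N'$ are compact. By \eqref{slide}, the class of the given thickened map is $\langle F,N\times\{-\varepsilon\}\rangle$, and our modifications have not changed this class. By \eqref{slide} for $A=\{\Phi\le c\}\subset W$, it equals $\langle F,N'\rangle$. The framing of $N'$ here is linearly homotopic to the one given by $(u,z)$.

Let $\Pi_\lambda$ be the projection obtained as in Step 5 from the field $(1-\lambda)\partial_s+\lambda\xi$. The three successive homotopies
\[
(q,(1-\lambda)s+\lambda\sigma)\circ F,\qquad(\Pi_\lambda,\sigma)\circ F,\qquad\bigl(\Pi\circ F,\ (1-\lambda)\,\sigma\circ F+\lambda(\Phi-c)\bigr)
\]
lead from $F$ to \eqref{final}. By (i) and \eqref{xi}, near a point of $N'$ each of these maps is $F$ followed by a local diffeomorphism, so it is $\Omega$-regular. Finally, \eqref{shrink} joins \eqref{final} to $G\times\id$. Hence $\langle F,N'\rangle=S\langle G\rangle$.
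\end{proof}

\section{$\omega$ is an isomorphism}

\begin{proof}[Proof of Theorem \ref{main}]
We use the identifications of Lemma \ref{PT}.

To prove injectivity, suppose $\omega(f_0)=\omega(f_1)$, and take $\Omega=\Omega^J$. There is a cobordism $V$ between the formal maps of $f_0\times\id_\R$ and $f_1\times\id_\R$. After applying $S$ enough times, it has level $j$ and its stable isomorphism is an actual isomorphism $TV\oplus\R^j\cong\R\oplus E$. Attach the ends $(-\infty,0]\times N_0$ and $[1,\infty)\times N_1$ to $V$, and extend the data as products. Choose $h:V\to\R$ equal to the first coordinate on the ends. The germ
\[
\R\oplus E\longrightarrow\R\times P\times\R^j,\qquad(z,v)\longmapsto(h(x)+z,\Psi(v))\quad(v\in E_x),
\]
is fiberwise regular. On the ends, with product metrics, it is induced by $\id_\R\times f_i\times\id_{\R^j}$.

Lemma \ref{unfold} gives a $(j+m)$-thickened map from $V$ to $\R\times P\times\R^{j+m}$ which has proper core and equals $\id_\R\times f_i\times\id$ at infinity. Apply Proposition \ref{desusp} $j+m$ times. We obtain a proper $\Omega^J$-regular map $V'\to\R\times P$ which at infinity consists of $\id\times f_0$ on the negative end and $\id\times f_1$ on the positive end. For large $a$, its part over $[-a,a]\times P$ is, after rescaling, an $\Omega^J$-cobordism from $f_0$ to $f_1$.

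To prove surjectivity, let $\alpha\in\FF^I_0$, and take $\Omega=\Omega^I$. For large $j\ge1$, the class $S^j\alpha$ is represented by a formal map with $E=TN\oplus\R^j$ and the identity as stable isomorphism. By Lemma \ref{unfold}, $S^{j+m}\alpha$ is the class of a $(j+m)$-thickened map. Applying Proposition \ref{desusp} $j+m$ times, we obtain an $\Omega^I$-regular map $f$ of a closed $n$-manifold to $P$ with $S^{j+m}\langle f\rangle=S^{j+m}\alpha$. By Lemma \ref{stab}, $S\langle f\rangle=S\alpha$. Therefore $\omega(f)=\iota S\alpha=\mathbf b_*\alpha$.

Thus $\omega$ is an additive bijection onto $\operatorname{Im}\mathbf b_*$. In particular, $\mathfrak{Cob}^{I,J}_{n,P}$ is a group.
\end{proof}

\begin{remark}
The symbols entered only through (R1)--(R3). The proof therefore applies to any two classes of germs which have these properties, the first being contained in the second.
\end{remark}

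\end{document}
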